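# The Farey spin chains: convergent critical expansion, phase diagram and finite-size scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiala, Kleban and Özlük proved that several models defined on the Farey fractions share one free energy, with a singularity of the form $\epsilon/\log\epsilon$. We replace the known leading-order asymptotics by an exact equation and a convergent expansion. We determine the phase diagram in an arbitrary field. The transition at nonzero field, conjectured to be of first order, is continuous with a varying critical exponent. We also obtain finite-size scaling with power-saving errors, the critical laws of the magnetization, and the spectrum of the transfer operator as a set.

## 1. Introduction

### The models

Let $A_+=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $A_-=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. For $\sigma\in\{\pm1\}^N$ put
$$W_\sigma=A_{\sigma_1}\cdots A_{\sigma_N}=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad M_\sigma=\sum_i\sigma_i .$$
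For $\beta>0$ and $h\in\mathbb R$ define
$$Z_N^{\rm per}=\sum_\sigma\frac{e^{hM_\sigma}}{(a+d)^\beta},\qquad Z_N^{\rm K}=\sum_\sigma\frac{e^{hM_\sigma}}{(a+c)^\beta},\qquad Z_N^{\rm free}=\sum_\sigma\frac{e^{hM_\sigma}}{(a+b+c+d)^\beta}.$$
At $h=0$ these are the partition functions of the Farey fraction spin chain, the Knauf chain, and the "even part" of the Knauf chain. In the notation of [FKO] they are $2Z^{FC}_{N-1}$, $Z^K_N$ and $Z^K_{N+1,e}$.

By Lemma 1 below, they have a common pressure $P(\beta,h)=\lim N^{-1}\log Z_N$. The free energy is $-P/\beta$. Throughout, $\gamma$ is Euler's constant and
$$\epsilon=2-\beta,\qquad \kappa=\pi^2/12 .$$

### Previously known results

**The critical point.** The main theorem of [FKO] says that the zero-field chains, the Farey tree model and the Farey transfer operator have the same pressure, the last two being taken at parameter $\beta/2$. Using Prellberg and Slawny [PS], it concludes that $P(\beta,0)\sim C\epsilon/\log(1/\epsilon)$ as $\epsilon\downarrow0$. The sharpest later result I know is due to Bandtlow, Fiala, Kleban and Prellberg [BFKP]. They found $C=\kappa$ and the leading small-field correction $h^2/(2\kappa\epsilon)$.

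**Nonzero field.** Fiala and Kleban [FK] proved that $P=|h|$ at low temperature. From a renormalization group argument they conjectured that the transition is of first order whenever $h\ne0$. Prellberg, Fiala and Kleban [PFK] found the phase boundary in a cluster approximation.

**Finite chains.** The magnetization is saturated for $\beta>2$ and vanishes for $\beta<2$ [CK, CKK]. The critical Farey tree partition function equals the Lebesgue measure of the continued fraction sum-level set
$$\mathcal C_N=\{[n_1,n_2,\dots]: n_1+\dots+n_k=N\text{ for some }k\}.$$
Kesseböhmer and Stratmann [KS] proved $|\mathcal C_N|\sim\log2/\log N$ and $Z_N^{\rm free}(2,0)\sim1/(2\log N)$. Heersink [H] obtained the error term $O(\log^{-2}N)$ for $|\mathcal C_N|$; see also [MT].

**The spectrum.** The signed Farey transfer operators have self-adjoint realizations $\mathcal K^\pm$, recalled in Section 6, with essential spectrum $[0,1]$ [Pr, BGI, BBCI]. Numerical work in [Pr, BBCI] indicates that $\mathcal K^+$ has at most one eigenvalue above $1$ and that $\mathcal K^-$ has none. The corresponding bounds $1+2^{-\beta}$ and $1$ appear in [BBCI] under unproved hypotheses on the eigenvectors.

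### New results

Put
$$X_\epsilon(p)=\frac{p^{1-\epsilon}-p}{\epsilon},\qquad X_0(p)=p\log(1/p).$$
For small $\epsilon>0$, let $w=w(\epsilon)>1$ solve $we^{-w}=\kappa e^\gamma\epsilon$. Thus $w\sim\log(1/\epsilon)$.

**Theorem 1 (convergent expansion).** *There are functions $\Phi,\Psi$, holomorphic near $0\in\mathbb C^2$, such that for all small $\epsilon>0$ the pressure $P=P(2-\epsilon,0)$ satisfies*
$$X_\epsilon(P)=\Phi(\epsilon,P),\qquad P=\frac{\kappa\epsilon^2}{e^{\epsilon w}-1}\Bigl(1+\epsilon\,\Psi(\epsilon w,1/w)\Bigr).\tag{1}$$
*Moreover*
$$\Phi(\epsilon,0)=\frac{(\epsilon-1)\,\zeta(2-\epsilon)}{2\,\Gamma(1+\epsilon)\,\zeta(1-\epsilon)},\qquad \partial_p\Phi(0,0)=\gamma,\qquad \Psi(0,0)=\gamma-\frac32-\frac{\zeta'(2)}{\zeta(2)} .$$

This applies to all the models of [FKO]. In particular,
$$P=\frac{\kappa\epsilon}{w}-\frac{\kappa\epsilon^2}{2}+\kappa\Psi(0,0)\frac{\epsilon^2}{w}+O\Bigl(\frac{\epsilon^2}{w^2}\Bigr).$$

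**Theorem 2 (phase diagram).** *There is a real-analytic function $h_c:(1,2)\to(0,\infty)$, with $h_c'<0$, such that the following hold.*

*(a) $P=|h|$ exactly when $\beta\ge2$, or when $1<\beta<2$ and $|h|\ge h_c(\beta)$. Elsewhere $P>|h|$ and $P$ is real-analytic. As $\beta\downarrow1$, $e^{-2h_c}\sim\beta-1$.*

*(b) Let $1<\beta_0<2$. There is a function $\Theta$, holomorphic near $(\beta_0,0,0)$ and positive at that point, such that for $\beta$ near $\beta_0$ and small $\delta=h_c(\beta)-|h|>0$,*
$$P=|h|+\delta^{\alpha}\,\Theta(\beta,\delta,\delta^{\alpha-1}),\qquad \alpha=\frac1{\beta-1}.$$

*(c) For small $\epsilon>0$, $h_c(2-\epsilon)$ is given by the second formula in (1), with $w(2\epsilon)$ in place of $w$ and another holomorphic $\Psi$. Uniformly for $|h|\le h_c$,*
$$P\Bigl(\log\frac1P-\gamma-I(h/P)\Bigr)=\kappa\epsilon+O\Bigl(\epsilon^2\log\frac1\epsilon\Bigr),\qquad I(\theta)=\frac12\sum_\pm(1\pm\theta)\log(1\pm\theta).$$

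Since $\alpha>1$, the pressure is $C^1$ across the phase boundary at every $h\neq0$. This disproves the first-order conjecture of [FK]. The first singular $h$-derivative has order $\lceil1/(\beta-1)\rceil$, so transitions of every order $\ge2$ occur. The susceptibility diverges at the boundary exactly when $\beta>3/2$.

For the next theorem put $L=\log N$ and
$$\beta=2-\frac{xL}{\kappa N},\qquad h=\frac yN,\qquad e_N=|\epsilon|+\frac1N,\tag{2}$$
where $x,y$ are real and $|x|,|y|\le C_0$. Using principal logarithms, define
$$D(z)=L(z-x)-V(z),\qquad V(z)=\gamma z+\frac12\sum_\pm(z\pm y)\log(z\pm y).$$
Fix $R$ large in terms of $C_0$. Let $\mathcal H$ run radially from $L^2e^{-3\pi i/4}$ to the circle $|z|=R$, anticlockwise along that circle, and radially out to $L^2e^{3\pi i/4}$. Write
$$\langle g\rangle=\frac1{2\pi i}\int_{\mathcal H}e^zg(z)\,dz .$$

**Theorem 3 (finite-size scaling).** *Uniformly in (2), as $N\to\infty$,*
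$$\begin{aligned}
Z_N^{\rm free}&=\Bigl\langle\frac1{2D}\Bigr\rangle+O(e_N)&&=\frac{e^x}{2L}+O(L^{-2}),\\
\frac{Z_N^{\rm K}}N&=\Bigl\langle\frac1{2(z-y)D}\Bigr\rangle+O(e_N)&&=\frac1{2L}\int_0^1e^{x(1-m)+ym}\,dm+O(L^{-2}),\\
Z_N^{\rm per}&=\frac{\cosh y}2+\Bigl\langle\frac{D'}D\Bigr\rangle+O(Le_N)&&=\frac{\cosh y}2+e^x+O(L^{-1}).
\end{aligned}$$
*Each has a complete asymptotic expansion in $1/L$. Furthermore,*
$$|\mathcal C_N|=J(N)\log2+O(1/N),\qquad J(N)=\int_0^\infty\frac{e^{-Nt}\,dt}{t\,(\pi^2+(\gamma+\log t)^2)},$$
*and $J(N)\sim\sum_{k\ge0}c_kL^{-k-1}$, where $\sum c_ks^k/k!=e^{\gamma s}/\Gamma(1-s)$. Thus*
$$J(N)=L^{-1}-\zeta(2)L^{-3}-2\zeta(3)L^{-4}+O(L^{-5}).$$

**Corollary.** *At $h=0$, with $\beta$ as in (2) and $x$ fixed, the law of $M_\sigma/N$ converges to*

- *$\delta_0$ for the free chain;*
- *the law on $[0,1]$ with density proportional to $e^{-xm}$ for the Knauf chain;*
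- *$(\delta_{-1}+4e^x\delta_0+\delta_1)/(4e^x+2)$ for the periodic chain.*

This follows by dividing $Z_N(\beta,y/N)$ by $Z_N(\beta,0)$, which gives the moment generating function of $M_\sigma/N$. So the three chains have different critical magnetization laws although their free energies agree. At $\beta=2$ the Knauf law is uniform on $[0,1]$, while the periodic law has weights $\frac16,\frac23,\frac16$.

**Theorem 4 (spectrum).** *For all $\beta>0$,*
$$\operatorname{spec}\mathcal K^-=[0,1],\qquad \operatorname{spec}\mathcal K^+=[0,1]\cup\{e^{P(\beta,0)}\},\qquad e^{P(\beta,0)}\le1+2^{-\beta}.$$
*For any $h$ with $P(\beta,h)>|h|$ there is $C>0$ such that, for all $N$,*
$$0\le Z_N^{\rm free}-Ce^{NP}\le2^{-\beta}e^{N|h|}.$$

Theorem 4 does not decide whether there are eigenvalues embedded in $(0,1]$.

**Sources of the methods.** Inducing to the Gauss map goes back to [PS], and the operator product of Section 2 is from [BFKP]. Laplace representations and analytic continuation of such operators appear in [Ma, Pr, Ru]. The mechanism behind Theorem 2(b) is that of Fisher's necklace models [Fi]. The contour method is that of [FO], and a real-axis version of estimate (12) at $\beta=2$, $h=0$ is in [H]. The main additional steps are to treat the singular term of Lemma 2 as an independent holomorphic variable, and the operator inequality (13).

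## 2. The cluster operator

**Lemma 1.** *The three chains have the same pressure, and $P(\beta,-h)=P(\beta,h)\ge|h|$.*

*Proof.* Induction on $N$, multiplying on the right, gives $b\le Na$ and $c\le Nd$. Transposing gives $c\le Na$ and $b\le Nd$. Put $m=\min(a,d)\ge1$. Then $b,c\le Nm$, and $\max(a,d)=(1+bc)/m\le(1+N^2)m$. So $a+d$, $a+c$ and $a+b+c+d$ agree up to factors $O(N^2)$.

The sum of entries is submultiplicative. Hence $Z_N^{\rm free}$ is supermultiplicative and the limit exists. Spin reversal shows that it is even in $h$. The constant configurations give $P\ge|h|$. ∎

Let $H^2$ be the Hardy space of the disc $|x-1|<3/2$, and set
$$G_{\beta,p}f(x)=\sum_{n\ge1}e^{-pn}(n+x)^{-\beta}f\Bigl(\frac1{n+x}\Bigr).$$
Each map $1/(n+x)$ sends this disc into $|x-1|\le1$. Testing on the orthonormal basis $(2(x-1)/3)^k$ shows that the $n$th term has trace norm $O(|e^{-pn}n^{-\beta}|)$, locally uniformly in $\beta$. All holomorphy statements about operators on $H^2$ refer to the trace norm.

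Writing $f|W=(cx+d)^{-\beta}f\bigl(\frac{ax+b}{cx+d}\bigr)$, we have
$$\mathcal Tf:=G_{\beta,u}G_{\beta,v}f=\sum_{m,n\ge1}e^{-un-vm}\,f|(A_-^mA_+^n).\tag{3}$$

Suppose that $\beta,u,v>0$, or that $\beta>1$ and $u,v\ge0$. On $[0,1]$ the branches in (3) contract by a factor of at least $4$. Their weights are positive, summable and uniformly log-Lipschitz. The Ruelle–Perron–Frobenius theorem [MU, Ch. 2] therefore gives a number $r=r(\beta,u,v)>0$, a positive function $\psi$ and a probability measure $\nu$ on $[0,1]$ such that
$$r^{-k}\mathcal T^kf\to\nu(f)\psi\quad\text{uniformly on }[0,1],\text{ for every Lipschitz }f.\tag{4}$$

Since $\mathcal T$ is compact on $H^2$ and restriction to $[0,1]$ is injective, $r$ is an algebraically simple eigenvalue on $H^2$. All other eigenvalues have smaller modulus. Thus $r$ is continuous, and it is analytic in any parameters in which $\mathcal T$ is analytic.

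Comparing weights gives, for $t\geq 0$,
$$r(\beta,u+t,v),\ r(\beta,u,v+t)\le e^{-t}r(\beta,u,v),\qquad r(\beta+t,u,v)\le2^{-t}r(\beta,u,v).\tag{5}$$
In particular, the partial derivatives of $r$ are strictly negative wherever they exist.

The Gauss operator $G_{2,0}$ fixes $\psi_0(x)=1/((1+x)\log2)$ and preserves $\int_0^1$. Hence $r(2,0,0)=1$, and $1$ is a simple dominant eigenvalue of $G_{2,0}$. Its spectral projection is $\Pi_0f=\psi_0\int_0^1f$.

Now take $u=p-h$ and $v=p+h$. The lower right entry of $A_-W_\sigma A_+$ is $a+b+c+d$, and this word factors uniquely into blocks $A_-^mA_+^n$. Therefore
$$F(p):=\sum_{k\ge0}\mathcal T^k1(0)=1+\sum_{N\ge0}e^{-p(N+2)}Z_N^{\rm free}.\tag{6}$$
For real $p>|h|$, (4) shows that this series converges exactly when $r<1$. Its abscissa of convergence is $P$. With (5), this gives:

**Criterion.** If $r(\beta,p-h,p+h)<1$ for all $p>|h|$, then $P=|h|$. Otherwise $P$ is the unique $p>|h|$ with $r(\beta,p-h,p+h)=1$.

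We next isolate the singularity of $G_{\beta,p}$ at $p=0$. Let $f_k$ be the Taylor coefficients of $f$ at $0$, and let $(\beta)_k$ be the rising factorial. Define the rank-one operator
$$Q(\beta,t)f(x)=e^{-tx}\sum_{k\ge0}\frac{f_kt^k}{(\beta)_k}.$$
Note that $Q(\beta,0)f$ is the constant function $f(0)$.

**Lemma 2.** *The operator $G_{\beta,p}$ extends holomorphically to $\Re\beta>0$, $p\notin(-\infty,0]+2\pi i\mathbb Z$. For $|p|<1$ off the cut:*

*(i) near any $\beta_0\in(1,2)$,*
$$G_{\beta,p}=B(\beta,p)+\Gamma(1-\beta)\,p^{\beta-1}Q(\beta,-p);$$

*(ii) near $\beta=2$,*
$$G_{\beta,p}=\hat B(\epsilon,p)-c_\epsilon X_\epsilon(p)\,Q(\beta,-p),\qquad c_\epsilon=\frac{\Gamma(1+\epsilon)}{1-\epsilon}.$$

*Here $B$ and $\hat B$ are jointly holomorphic, with $p$ ranging over the full disc $|p|<1$. Both equal $G_{\beta,0}$ at $p=0$.*

*Proof.* Cauchy's estimate gives $|f_k|=O(3^k\|f\|)$. So $Q$ is holomorphic for $\Re\beta>0$ and $t\in\mathbb C$. Its norm is $O(e^{9t/2})$ for $t\ge0$, locally uniformly in $\beta$. Apply the Gamma integral to $(n+x)^{-\beta-k}$ for $n\ge5$. This shows that $G_{\beta,p}$ equals its first four terms plus
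$$\frac1{\Gamma(\beta)}\int_0^\infty t^{\beta-1}\frac{e^{-5(t+p)}}{1-e^{-(t+p)}}\,Q(\beta,t)\,dt ,$$
which gives the continuation.

For $|p|<1$ the integral over $t\ge1$ is holomorphic. The difference
$$\frac{e^{-5(t+p)}}{1-e^{-(t+p)}}Q(\beta,t)-\frac{Q(\beta,-p)}{t+p}$$
is holomorphic for $|t+p|<2\pi$. So, up to a holomorphic term, $G_{\beta,p}$ equals $Q(\beta,-p)$ times
$$\frac1{\Gamma(\beta)}\int_0^1\frac{t^{\beta-1}}{t+p}\,dt=\Gamma(1-\beta)p^{\beta-1}+\frac1{\Gamma(\beta)}\sum_{k\ge0}\frac{(-p)^k}{\beta-1-k}.$$
This identity follows for $0<\beta<1$ by writing $\int_0^1=\int_0^\infty-\int_1^\infty$, and for other noninteger $\beta$ by continuation. It proves (i).

Near $\beta=2$ we have $\Gamma(1-\beta)=-c_\epsilon/\epsilon$. The first term and the term $k=1$ add up to
$$-c_\epsilon X_\epsilon(p)+p\,\frac{1/\Gamma(2-\epsilon)-c_\epsilon}{\epsilon}.$$
The last fraction is holomorphic at $\epsilon=0$, which proves (ii). Letting $p\downarrow0$ gives the final assertion. ∎

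## 3. Proof of Theorem 2(a) and (b)

By symmetry, assume $h\ge0$.

**(a)** The number $r=\nu(\mathcal T1)$ lies between the minimum and maximum on $[0,1]$ of
$$\mathcal T1(x)=\sum_{m\ge1}e^{-vm}m^{-\beta}\sum_{n\ge1}e^{-un}(n+x+1/m)^{-\beta}.\tag{7}$$
If $\beta\le1$, it follows that $r(\beta,p-h,p+h)\to\infty$ as $p\downarrow h$. So $P>h$.

If $\beta>1$, the Criterion and (5) show that $P>h$ exactly when $r(\beta,0,2h)>1$. Since $r(2,0,0)=1$, this never happens for $\beta\ge2$.

For $1<\beta<2$ we have $r(\beta,0,0)>1$. So there is a unique $h_c>0$ with $r(\beta,0,2h_c)=1$, and $P>h$ exactly when $h<h_c$. By (5) and the implicit function theorem, $h_c$ is analytic with $h_c'<0$, and $P$ is analytic wherever $P>|h|$.

When $u=0$ and $\beta\downarrow1$, the inner sum in (7) is $(\beta-1)^{-1}+O(1)$, uniformly in $m$ and $x$. Hence $\sum_me^{-2h_cm}m^{-\beta}\sim\beta-1$, and so $e^{-2h_c}\sim\beta-1$.

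**(b)** Introduce an independent variable $s$, and consider
$$\bigl[B(\beta,u)+\Gamma(1-\beta)\,s\,Q(\beta,-u)\bigr]\,G_{\beta,\,2h_c(\beta)-2\delta+u}.$$
This operator is holomorphic near $(\beta,\delta,u,s)=(\beta_0,0,0,0)$, where it has the simple dominant eigenvalue $1$. Let $\hat r(\beta,\delta,u,s)$ be the perturbed eigenvalue. By Lemma 2(i), for small $u>0$ and $h=h_c-\delta$,
$$\hat r(\beta,\delta,u,u^{\beta-1})=r(\beta,u,2h+u).$$

At the base point, $\partial_\delta\hat r>0$ by (5). First-order perturbation theory gives
$$\partial_s\hat r=\Gamma(1-\beta_0)\,(G_{\beta_0,2h_c}\psi)(0)<0,$$
because $\Gamma<0$ on $(-1,0)$. So $\hat r=1$ is locally equivalent to $s=Y(\beta,\delta,u)$, where $Y$ is holomorphic, $Y(\beta,0,0)=0$, and $k(\beta):=\partial_\delta Y(\beta,0,0)>0$.

Consider the equation
$$\Theta^{\beta-1}=\delta^{-1}Y(\beta,\delta,\delta\tau\Theta).$$
Its right side is holomorphic in $(\beta,\delta,\tau,\Theta)$ and equals $k(\beta)$ when $\delta=\tau=0$. The implicit function theorem gives a holomorphic solution $\Theta(\beta,\delta,\tau)$, real for real arguments, with $\Theta(\beta,0,0)=k(\beta)^\alpha$.

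For small $\delta>0$ take $\tau=\delta^{\alpha-1}$. Then $u=\delta^\alpha\Theta$ is positive and satisfies $u^{\beta-1}=Y(\beta,\delta,u)$. By the Criterion, $P=h+u$. ∎

## 4. Proofs of Theorem 1 and Theorem 2(c)

### The eigenvalue near the critical point

Treat $X$ as an independent variable and set
$$\hat G(\epsilon,p,X)=\hat B(\epsilon,p)-c_\epsilon X\,Q(2-\epsilon,-p).$$
This is holomorphic near $0\in\mathbb C^3$ and equals $G_{2,0}$ at the origin. Its dominant eigenvalue $\lambda$ is therefore holomorphic. We claim that
$$\lambda(\epsilon,p,X)=1+\frac{\kappa\epsilon+\gamma p-X}{\log2}+O_2,\tag{8}$$
where $O_2$ denotes terms of total degree at least two.

The differential of $\lambda$ at the origin equals that of $\int_0^1\hat G\psi_0$. The $X$-derivative is $-\psi_0(0)=-1/\log2$.

Next, $\int_0^1G_{2-\epsilon,0}\psi_0=\int_0^1t^{-\epsilon}\psi_0(t)\,dt$. Since $\int_0^1\frac{\log(1/t)}{1+t}dt=\kappa$, the $\epsilon$-derivative is $\kappa/\log2$.

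Finally, summation by parts gives, as $p\downarrow0$,
$$1-\int_0^1G_{2,p}\psi_0=\frac{e^p-1}{\log2}\sum_{n\ge1}e^{-pn}\log\Bigl(1+\frac1n\Bigr)=\frac{X_0(p)-\gamma p}{\log2}+o(p).$$
Here we used $\sum_n\bigl(\frac1n-\log(1+\frac1n)\bigr)=\gamma$. Comparing with Lemma 2(ii), the $p$-derivative is $\gamma/\log2$. This proves (8).

In the same way, the dominant eigenvalue of $\hat G(\epsilon,u,X)\hat G(\epsilon,v,Y)$ is holomorphic near $0\in\mathbb C^5$. By the product rule it equals
$$\Lambda(\epsilon,u,v,X,Y)=1+\frac{2\kappa\epsilon+\gamma(u+v)-X-Y}{\log2}+O_2.\tag{9}$$

### Proof of Theorem 1

By (8), $\lambda=1$ is locally equivalent to $X=\Phi(\epsilon,p)$, where $\Phi=\kappa\epsilon+\gamma p+O_2$ is holomorphic. For small real $\epsilon$ and small $p>0$ we have $r(\beta,p,p)=\lambda(\epsilon,p,X_\epsilon(p))^2$. By the Criterion, any small positive solution of $X_\epsilon(p)=\Phi(\epsilon,p)$ equals $P(\beta,0)$.

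To compute $\Phi(\epsilon,0)$, take $\epsilon<0$ small, so that $G_{\beta,0}$ has spectral radius less than $1$. Every rational in $(0,1)$ has two finite continued fraction expansions, and $1$ has one. Including the empty expansion, we get
$$(1-G_{\beta,0})^{-1}1(0)=2\sum_{q\ge1}\frac{\varphi(q)}{q^\beta}=\frac{2\zeta(\beta-1)}{\zeta(\beta)},$$
where $\varphi$ is Euler's function.

For $X=\Phi(\epsilon,0)$ there is $f\ne0$ with $(1-G_{\beta,0})f=-c_\epsilon Xf(0)$. Necessarily $f(0)\ne0$. Inverting and evaluating at $0$ gives $1=-2c_\epsilon X\zeta(\beta-1)/\zeta(\beta)$. This is the stated formula for $\Phi(\epsilon,0)$, and it extends to all small $\epsilon$ by analyticity. In particular,
$$\Phi(\epsilon,0)=\kappa\epsilon\bigl(1+k_1\epsilon+O(\epsilon^2)\bigr),\qquad k_1=2\gamma-1-\frac{\zeta'(2)}{\zeta(2)} .$$

Now let $\epsilon>0$, and put $\xi=\epsilon w$ and $\eta=1/w$. Then $\epsilon=\xi\eta$ and $e^{-w-\gamma}=\kappa\xi\eta^2$. Substitute $p=\kappa\xi\eta^2e^s$ in $X_\epsilon(p)=\Phi(\epsilon,p)$ and divide by $\kappa\epsilon$. The equation becomes
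$$e^s\,\frac{e^{\xi+\xi\eta(\gamma-s)}-1}{\xi}=1+\gamma\eta e^s+k_1\xi\eta+\xi\eta^2H(\xi,\eta,s),\tag{10}$$
with $H$ holomorphic near the origin.

Regard $\xi$ and $\eta$ as independent. Both sides of (10) are holomorphic, and at $\xi=\eta=0$ the equation reads $e^s=1$. So there is a unique small solution $s(\xi,\eta)$. It is holomorphic, and real for real arguments.

On the axis $\xi=0$ the solution is $s=0$. On the axis $\eta=0$ it is given by $e^s=\xi/(e^\xi-1)$. Hence $e^s(e^\xi-1)/\xi-1$ vanishes on both axes, and so equals $\xi\eta\,\Psi(\xi,\eta)$ with $\Psi$ holomorphic. This proves (1).

Comparing the terms of first order in $\eta$ in (10) gives
$$\xi\,\Psi(\xi,0)=k_1\xi+\gamma e^s(1-e^\xi)+se^{s+\xi},\qquad s=s(\xi,0)=-\xi/2+O(\xi^2).$$
Thus $\Psi(0,0)=k_1-\gamma-\frac12$, as stated. ∎

### Proof of Theorem 2(c)

By (9), the boundary equation $r(\beta,0,v)=1$ takes the local form $X_\epsilon(v)=\tilde\Phi(\epsilon,v)$, with $\tilde\Phi=2\kappa\epsilon+\gamma v+O_2$ holomorphic. The preceding argument, with $2\kappa$ in place of $\kappa$, gives the formula for $v=2h_c$.

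Let $|h|\le h_c$. Then $|h|\le P\le P(\beta,0)+h_c$, which tends to $0$ with $\epsilon$. Put $u=P-h$, $v=P+h$, $X=X_\epsilon(u)$ and $Y=X_\epsilon(v)$. All four are nonnegative and tend to $0$. The equation $\Lambda=1$ gives
$$X+Y=2\kappa\epsilon+2\gamma P+O\bigl((\epsilon+P+X+Y)^2\bigr).$$

Since $X+Y\ge2P\log\frac1{2P}$, we get $X+Y\sim2\kappa\epsilon$ and $P=O(\epsilon/\log(1/\epsilon))$. Therefore
$$X-X_0(u)=O(\epsilon u^{1-\epsilon}\log^2u)=O(\epsilon^2\log(1/\epsilon)),$$
and likewise for $Y$. The claim now follows from the identity $X_0(u)+X_0(v)=2P\bigl(\log(1/P)-I(h/P)\bigr)$. ∎

## 5. Proof of Theorem 3

Fix $N$ large, take $\beta,h$ as in (2), and let $\mathcal T=G_{\beta,p-h}G_{\beta,p+h}$. Implied constants may depend on $C_0$.

### Step 1: generating functions

The following identities hold for $\Re p\ge1$. By (6), with $F=(1-\mathcal T)^{-1}1(0)$,
$$\sum_{n\ge0}e^{-pn}Z_n^{\rm free}=e^{2p}(F-1).$$

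A word that is not all plus has the form $\sigma'\,(-)\,(+)^j$. Its value of $a+c$ is the sum of the entries of $W_{\sigma'}$. Hence
$$\sum_{n\ge0}e^{-pn}Z_n^{\rm K}=\frac{1+e^{p-h}(F-1)}{1-e^{h-p}}.$$

At $\beta=2$ and $h=0$, summing the lengths of continued fraction cylinders gives
$$1+\sum_{n\ge1}e^{-pn}|\mathcal C_n|=\int_0^1(1-G_{2,p})^{-1}1=\int_0^1(1-\mathcal T)^{-1}(1+G_{2,p})1 .$$

For the periodic chain we use the standard trace formula (see [Ma]). If $\phi$ maps the disc into a compact subset of itself and has fixed point $x_*$, then $f\mapsto g\cdot f\circ\phi$ has trace $g(x_*)/(1-\phi'(x_*))$. For a product $W$ of blocks in (3), the trace of $f\mapsto f|W$ is thus $\mu^{-\beta}/(1-\mu^{-2})$, where $\mu$ is the larger eigenvalue of $W$. Define
$$\tilde Z_n=\sum_{\sigma\in\{\pm1\}^n\ \text{nonconstant}}e^{hM_\sigma}\frac{\mu_\sigma^{-\beta}}{1-\mu_\sigma^{-2}}.$$

Counting rotations, the words with $2k$ cyclic runs contribute $n/k$ times the coefficient of $e^{-pn}$ in $\operatorname{Tr}\mathcal T^k$. So
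$$\sum_ne^{-pn}\tilde Z_n=\partial_p\log\det(1-\mathcal T).$$

Expand $W_\sigma=\prod_i\bigl(I+(A_{\sigma_i}-I)\bigr)$. All terms are nonnegative, and each pair of opposite spins contributes $1$ to the trace. Thus $\operatorname{tr}W_\sigma\ge N+1$ for nonconstant $\sigma$ of length $N$, and
$$Z_N^{\rm per}=2^{1-\beta}\cosh y+\tilde Z_N\bigl(1+O(N^{-2})\bigr).$$

### Step 2: estimates near $p=0$

Let $\rho>0$ be small and fixed, and let
$$\Omega=\{R/N\le|p|\le\rho,\ |\arg p|\le3\pi/4\}.$$
Write $z=Np$ and $\ell=\log(1/|p|)$. If $R\ge2C_0$, then $|h|\le|p|/2$ on $\Omega$, so $p\pm h$ avoid the cut. Also $|p|\ell\ge RL/(2N)$ for large $N$. It follows that
$$\frac{D(z)}N=\frac12\sum_\pm X_0(p\pm h)-\gamma p-\kappa\epsilon=p\ell\,\bigl(1+O(1/\ell+1/R)\bigr).$$
For $\rho$ small and $R$ large we therefore have $|D|/N\ge|p|\ell/2$ on $\Omega$.

On $\Omega$ we have $X_\epsilon(p\pm h)=X_0(p\pm h)+O(|\epsilon||p|\ell^2)$. All five arguments of $\Lambda$ are $O(|p|\ell)$. So (9) gives
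$$1-\Lambda=\frac{2D}{N\log2}\Bigl(1+O\bigl(\ell(|p|+|\epsilon|)\bigr)\Bigr).\tag{11}$$
For $\rho$ small and $N$ large, the error term has modulus below $1/2$.

The spectral projection belonging to $\Lambda$ is $\Pi_0+O(|p|\ell)$, and the complementary part of the resolvent is bounded. Therefore, on $\Omega$,
$$(1-\mathcal T)^{-1}=\frac{N\log2}{2D}\,\Pi_0+O(Ne_N).\tag{12}$$
Since $|p|N/|D|=O(1/\ell)$, the first three generating functions of Step 1 equal, respectively,
$$\frac N{2D}+O(Ne_N),\qquad \frac N{z-y}\Bigl(\frac N{2D}+O(Ne_N)\Bigr),\qquad \frac{N\log2}D+O(1).$$

Also, $\det(1-\mathcal T)$ is $1-\Lambda$ times a nonvanishing holomorphic function of the five variables. By (11),
$$\det(1-\mathcal T)=C\,\frac DN\,e^{g(z)},\qquad g(z)=O(Le_N|z|),$$
where $C\neq0$ is constant and $g$ is holomorphic on $N\Omega$.

### Step 3: no other singularities

We claim that $G_{2,p}$ has spectral radius less than $1$ when $\Re p\ge0$ and $p\notin2\pi i\mathbb Z$.

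Suppose $G_{2,p}f=\omega f$ with $f\ne0$ and $|\omega|\ge1$. Put $\chi=f/\psi_0$, and let $|\chi|$ attain its maximum over $[0,1]$ at $x_0$. Then $\omega\chi(x_0)$ is a convex combination, with strictly positive weights, of the numbers $e^{-pn}\chi(1/(n+x_0))$. None of these has modulus greater than $|\chi(x_0)|$, so all of them equal $\omega\chi(x_0)$. Letting $n\to\infty$ shows that $e^{-pn}$ has a nonzero limit. Thus $e^{-p}=1$, which proves the claim.

By Lemma 2 and compactness, there is $\rho'\in(0,\rho/2)$ such that, for large $N$, the inverse $(1-\mathcal T)^{-1}$ is holomorphic and uniformly bounded near
$$\Omega'=\{-\rho'\le\Re p\le1,\ |\Im p|\le\pi,\ |p|\ge\rho\}.$$
The same then holds for all four generating functions.

### Step 4: extracting coefficients

The $N$th coefficient of each generating function is its integral against $e^{Np}dp/(2\pi i)$ from $1-i\pi$ to $1+i\pi$. Let $p_\pm$ be the upper and lower points with $|p|=\rho$ and $\Re p=-\rho'$. Deform the path inside $\Omega\cup\Omega'$ so that it runs

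1. vertically from $-\rho'-i\pi$ to $p_-$;
2. radially to $|p|=R/N$, anticlockwise along that circle, and radially to $p_+$;
3. vertically to $-\rho'+i\pi$.

The horizontal connecting pieces cancel by periodicity. The vertical pieces contribute $O(e^{-\rho'N})$.

On the middle piece, $dp=dz/N$ and $\int|ze^z|\,|dz|=O(1)$. So the errors in Step 2 integrate to the errors stated in the theorem. For $\tilde Z_N$, the error $\int e^zg'(z)\,dz$ is $O(Le_N)$ after one integration by parts.

Since $D$ has no zeros in $N\Omega$, the middle piece can be replaced by $\mathcal H$ in the main terms, at a cost $O(e^{-cL^2})$ for some $c>0$. This proves the three contour formulas, and also $|\mathcal C_N|=\langle1/D\rangle\log2+O(1/N)$ with $x=y=0$.

### Step 5: expansions

On $\mathcal H$ we have $V/(z-x)=O(\log|z|)=o(L)$. So, for each fixed $m$,
$$\frac1D=\sum_{k<m}\frac{V^k}{L^{k+1}(z-x)^{k+1}}+O\Bigl(\frac{\log^m|z|}{L^{m+1}}\Bigr).$$
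Use $D'=L-V'$, integrate term by term, and extend the rays to infinity. This gives the complete expansions. The leading terms are the residues at $z=x$ and $z=y$.

At $x=y=0$ we have $D=z(L-\gamma-\log z)$. The coefficient of $L^{-k-1}$ in $\langle1/D\rangle$ is
$$\frac1{2\pi i}\int e^z(\gamma+\log z)^k\,\frac{dz}z .$$
This equals $c_k$, by Hankel's formula $\frac1{2\pi i}\int e^zz^{s-1}dz=1/\Gamma(1-s)$.

Finally, collapse $\mathcal H$ onto the two sides of the negative axis. No zero of $D$ is crossed, and the contribution of a shrinking circle about $0$ tends to zero. We obtain
$$\langle1/D\rangle=\int_0^\infty\frac{e^{-t}\,dt}{t\,(\pi^2+(L-\gamma-\log t)^2)}+O(e^{-cL^2})=J(N)+O(e^{-cL^2}).\qquad∎$$

## 6. Proof of Theorem 4

On $L^2(0,\infty)$, let $U$ be multiplication by $e^{-t}$. Let $S$ be the Hankel transform with Bessel kernel $J_{\beta-1}(2\sqrt{st})$, which is a self-adjoint unitary involution. After absorbing the weight of the Hilbert space, the operators of [BGI, BBCI] at parameter $\beta/2$ are
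$$\mathcal K^\pm=U^{1/2}(1\pm S)U^{1/2}.$$

The functions $k_x(t)=\Gamma(\beta)^{-1/2}t^{(\beta-1)/2}e^{-xt}$, for $x>0$, span a dense subspace. They satisfy
$$(k_x,k_y)=(x+y)^{-\beta},\qquad Uk_x=k_{x+1},\qquad Sk_x=x^{-\beta}k_{1/x}.$$
We claim that
$$U+SUS\le1+(\,\cdot\,,k_1)k_1.\tag{13}$$

Let $\Delta$ be the right side minus the left side. Put $m=(1+x)(1+y)$, $s=xy/m$ and $s'=1/m$. Then $s+s'<1$, and
$$\begin{aligned}
(\Delta k_x,k_y)&=(x+y)^{-\beta}-(x+y+1)^{-\beta}-(x+y+xy)^{-\beta}+m^{-\beta}\\
&=m^{-\beta}\bigl[(1-s-s')^{-\beta}-(1-s)^{-\beta}-(1-s')^{-\beta}+1\bigr]\\
&=\sum_{i,j\ge1}\frac{(\beta)_{i+j}}{i!\,j!}\,\frac{x^i}{(1+x)^{\beta+i+j}}\,\frac{y^i}{(1+y)^{\beta+i+j}} .
\end{aligned}$$
This kernel is positive semidefinite, which proves (13).

Let $\mathcal L=e^hU+e^{-h}SUS$, a nonnegative operator. On the vectors $b^{-\beta}k_{a/b}$, the operators $U$ and $SUS$ act by applying $A_+$ and $A_-$ to the column $(a,b)^T$. Hence
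$$Z_N^{\rm free}=(\mathcal L^Nk_1,k_1).\tag{14}$$

By (13), $(\mathcal Lf,f)\le e^{|h|}\|f\|^2$ whenever $f\perp k_1$. So the spectral subspace of $\mathcal L$ for $(e^{|h|},\infty)$ meets $k_1^\perp$ trivially, and has dimension at most one.

If this subspace is zero, (14) gives $P=|h|$. Otherwise it is spanned by an eigenvector not orthogonal to $k_1$, and (14) shows that the eigenvalue is $e^P$. The rest of the spectral measure of $k_1$ lies in $[0,e^{|h|}]$ and has mass at most $\|k_1\|^2=2^{-\beta}$. This proves the estimate for $Z_N^{\rm free}$. At $h=0$, (13) also gives $e^{P}\le1+2^{-\beta}$.

Now take $h=0$ and $E_\pm=(1\pm S)/2$. The operator $\mathcal L$ commutes with $E_\pm$. The operator $\mathcal K^\pm=2U^{1/2}E_\pm U^{1/2}$ has the same nonzero spectrum as $2E_\pm UE_\pm=\mathcal LE_\pm$. Since $Sk_1=k_1$, inequality (13) gives $\mathcal LE_-\le1$. So the eigenvalue of $\mathcal L$ above $1$, when it exists, belongs to $\mathcal K^+$. Together with the known essential spectrum $[0,1]$, this proves the theorem. ∎
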